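\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Weighted symmetrization of principal minors]{Weighted Symmetrization and the Principal Minor Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the black-box Principal Minor Assignment Problem in deterministic polynomial time. From polynomially many values of $\det(A+\diag(y))$, taken at points fixed in advance, we find a matrix with the same principal minors as the arbitrary $n\times n$ matrix $A$. The best previous algorithms were randomized or took quasi-polynomial time. We construct an explicit weighted version of the characteristic polynomial that has degree $n^{O(1)}$ and determines all $2^n$ principal minors, over every field. Over $\CC$ its coefficients give a finite and injective linear projection of the variety of principal minors.
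\end{abstract}
\maketitle

\section{Introduction}
In the Principal Minor Assignment Problem (PMAP) of Holtz and Schneider \cite{HSch}, one is given a number for each subset of $[n]$ and seeks an $n\times n$ matrix with these numbers as its principal minors. Efficient algorithms were found for a generic class of matrices in \cite{GT} and for symmetric matrices in \cite{RKT}.

On the algebraic side, the relations among principal minors were described for $4\times4$ matrices in \cite{BR,LS}, and set-theoretically for symmetric matrices in \cite{HSt,Oed}. For general matrices no finite list of equations suffices for all $n$, even up to symmetry \cite{AV}. The matrices sharing a given vector of principal minors were classified in \cite{Loe,CGGR}. Huang and Oeding \cite{HO} solved the PMAP for every $n$ when principal minors of equal size are equal. In that case the characteristic polynomial carries all of the data. We show that a suitably weighted characteristic polynomial does the same for \emph{every} matrix.

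This settles a question about algorithms. A procedure that looks up principal minors one at a time may have to look up all of them (Example~\ref{ex:cycle}). Aravind, Chatterjee, Ghosh, Gurjar, Raj and Saha \cite{ACG} studied the \emph{black-box PMAP}, in which one may instead evaluate the generating polynomial $\det(A+\diag(y))$ at any point $y$. They solved it in randomized polynomial time, and deterministically in quasi-polynomial time. We remove the randomness while keeping the time polynomial.

Section~\ref{sec:minors} introduces weighted symmetrization and explains why it is enough to find one point that is general for $A$. In Section~\ref{sec:paths} we construct weights that single out paths in an unknown directed graph. In Section~\ref{sec:matrices} we turn these weights into general points and recover the matrix.

Let $D_S(A)$ denote the principal minor of $A$ with row and column set $S$, and put $D_\emptyset(A)=1$. Our results are as follows.

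\begin{theorem}\label{thm:determine}
For each $n\ge2$ there are polynomials $g_1,\dots,g_n\in\ZZ[t]$ of degree $n^{O(1)}$, computable in time $n^{O(1)}$, with the following property. For a field $\FF$ and $A\in\FF^{n\times n}$ set
\[
P_A(t):=\det\bigl(I+\diag(g_1(t),\dots,g_n(t))\,A\bigr)=\sum_{S\subseteq[n]}D_S(A)\prod_{v\in S}g_v(t).
\]
Then $P_A=P_B$ if and only if $D_S(A)=D_S(B)$ for all $S\subseteq[n]$.
\end{theorem}

Following \cite{ACG}, we give field operations unit cost and assume that quadratic equations can be solved in $\FF$. Thus a \emph{step} is a bit operation, a field operation, a test for zero, or a request for the roots in $\FF$ of a quadratic. Quadratics arise already for $n=3$ (Example~\ref{ex:three}).

\begin{theorem}\label{thm:algorithm}
There is a constant $C$ such that, given $n^C$ distinct elements of a field $\FF$, each of the following tasks can be done deterministically.
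\begin{enumerate}
\item Given $P\in\FF[t]$, find $B\in\FF^{n\times n}$ with $P_B=P$, or report that there is none, in $n^{O(1)}$ steps.
\item Given a black box for $\det(A+\diag(y))$, where $A\in\FF^{n\times n}$ is unknown, find a matrix with the same principal minors as $A$ in $n^{O(1)}$ steps. The query points do not depend on $A$.
\item Given $(p_S)_{S\subseteq[n]}$, find $B\in\FF^{n\times n}$ with $D_S(B)=p_S$ for all $S$, or report that there is none, in $2^nn^{O(1)}$ steps.
\item Let $M(x)=M_0+\sum_{v=1}^nx_vM_v$ be an unknown square matrix with $\rank M_v\le1$ for $v\ge1$ and $f=\det M\ne0$. Given a black box for $f$ and a point at which $M$ has corank at most $c$, find a representation of $f$ of the same kind in $n^{O(c+1)}$ steps.
\end{enumerate}
\end{theorem}

The polynomials in (4) are called \emph{read-once determinants}. The case $c=0$ says that such a polynomial can be learned in deterministic polynomial time from any one point at which it is nonzero.

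There is also a geometric statement. Let $Z_n\subset\CC^{2^n}$ be the set of vectors of principal minors of complex $n\times n$ matrices. It is a closed variety by \cite[Thm.~1]{LS}.

\begin{theorem}\label{thm:geometry}
The coefficients of $P_A$ define an explicit linear map $\pi\colon\CC^{2^n}\to\CC^{n^{O(1)}}$ whose restriction to $Z_n$ is finite and injective. Hence $\pi(Z_n)$ is closed, and $Z_n\to\pi(Z_n)$ is a birational homeomorphism.
\end{theorem}

\begin{remark}
We use two theorems of \cite{ACG}, quoted in Theorem~\ref{thm:ACG}, which solve the problem once a general point is known. Our task is to find such a point without knowing anything about $A$. The main tool is isolation by weights \cite{MVV}, and in particular the idea behind Hoza's recent proof that $\mathrm{NL}=\mathrm{UL}$ \cite{Hoz,PV}. Section~\ref{sec:paths} says what is borrowed.
\end{remark}

\begin{remark}
The exponents in our bounds are very large, and we have not tried to reduce them. We do not obtain a polynomial-size hitting set for all read-once determinants. A quasi-polynomial one is given in \cite{GuT}.
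\end{remark}

\section{Principal minors, shifts, and weighted symmetrization}\label{sec:minors}
\subsection{Weighted symmetrization}
For $x=(x_1,\dots,x_n)$ write $X=\diag(x)$ and $x^S=\prod_{v\in S}x_v$. The principal minors of $A$ are the coefficients of
\[
f_A(x):=\det(I+XA)=\sum_{S\subseteq[n]}D_S(A)\,x^S.
\]
Setting every $x_v$ equal to $t$ adds up the minors of each size and gives the characteristic polynomial, up to signs and the order of its coefficients. We call the result of a substitution $x_v=g_v(t)$ a \emph{weighted symmetrization} of the principal minors.

The \emph{graph} of $A=(a_{uv})$ has vertex set $[n]$ and an edge $u\to v$ whenever $u\ne v$ and $a_{uv}\ne0$. The \emph{components} of $A$ are the strongly connected components of this graph. We write $A[R,S]$ for the submatrix with rows $R$ and columns $S$.

\begin{example}\label{ex:cycle}
For each nonempty $S$ there is a matrix with $f_A=1+x^S$, namely a suitably signed cyclic permutation matrix on $S$, padded with zeros. Exactly one principal minor distinguishes it from the zero matrix. So an algorithm that asks for individual minors needs $2^n-1$ of them when $A=0$.

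The same matrices show that the weights in Theorem~\ref{thm:determine} cannot be monomials $t^{w_v}$. The nonempty subset sums of the $w_v$ would have to be distinct, so some $w_v$ would be at least $(2^n-2)/n$.
\end{example}

\begin{example}\label{ex:three}
The principal minors determine the cycle-sums \cite[Prop.~4]{LS}. The first ones are
\[
C_{\{u,v\}}=a_{uv}a_{vu}=D_{\{u\}}D_{\{v\}}-D_{\{u,v\}},\qquad
C_{\{1,2,3\}}=a_{12}a_{23}a_{31}+a_{13}a_{32}a_{21}.
\]
To write down a $3\times3$ matrix one must separate the two terms of $C_{\{1,2,3\}}$. They are the roots of $T^2-C_{\{1,2,3\}}T+C_{\{1,2\}}C_{\{1,3\}}C_{\{2,3\}}$.
\end{example}

\subsection{Shifts and general points}
Consider the matrix of rational functions
\begin{equation}\label{eq:G}
G_A(x):=A(I+XA)^{-1}=A-AX(I+AX)^{-1}A.
\end{equation}
Since $I+(X+Y)A=(I+YG_A(x))(I+XA)$, we have
\begin{equation}\label{eq:shift}
f_A(x+y)=f_A(x)\,f_{G_A(x)}(y).
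\end{equation}
So if $f_A(\xi)\ne0$, the principal minors of $G_A(\xi)$ are the Taylor coefficients of $f_A/f_A(\xi)$ at $\xi$. The use of such inverses to fill in the zeros of a matrix is classical, see \cite{Loe}.

\begin{definition}
A point $\xi\in\FF^n$ is \emph{general for $A$} if $f_A(\xi)\ne0$ and every minor of $G_A(x)$ of order $1$ or $2$, principal or not, that is nonzero as a rational function is also nonzero at $\xi$.
\end{definition}

\begin{definition}[{\cite[Def.~1.1]{ACG}}]
A square matrix $G$ has \emph{property $\mathcal R$} if its off-diagonal entries are nonzero and the following holds. Whenever $i,j,k,l$ are distinct and $\rank G[\{i,j\},\{k,l\}]=1$, there is a set $S$ with $i,j\in S$ and $k,l\notin S$ such that $\rank G[S,S^c]=1$.
\end{definition}

\begin{theorem}[{\cite[Thms.~1.3 and 1.4]{ACG}}]\label{thm:ACG}
Suppose $|\FF|>n^6$ and $G\in\FF^{n\times n}$ has property $\mathcal R$.
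\begin{enumerate}
\item If $G'\in\FF^{n\times n}$ has the same principal minors of order at most $4$ as $G$, then $f_{G'}=f_G$.
\item From the principal minors of $G$ of order at most $4$, a deterministic algorithm finds $G'\in\FF^{n\times n}$ with $f_{G'}=f_G$ in $n^{O(1)}$ steps.
\end{enumerate}
\end{theorem}

The next statement is proved in \cite{ACG} for $(A+\diag(y))^{-1}$ at a random point $y$. We give a short proof in our coordinates.

\begin{prop}\label{prop:general}
Suppose $\xi$ is general for $A$, and let $G=G_A(\xi)$.
\begin{enumerate}
\item Distinct indices $u,v$ lie in the same component of $A$ if and only if $C_{\{u,v\}}(G)\ne0$.
\item $f_G=\prod_Vf_{G[V,V]}$, where $V$ runs over the components of $A$.
\item Each $G[V,V]$ has property $\mathcal R$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $G_A(x)=(G_{uv}(x))$ and expand \eqref{eq:G} as a power series. For $u\ne v$ the entry $G_{uv}(x)$ is a sum over walks from $u$ to $v$, in which diagonal entries of $A$ count as loops. It is zero if there is no path from $u$ to $v$. Otherwise its terms of lowest degree come from the shortest paths. These have distinct vertex sets, so their terms do not cancel. As $\xi$ is general, $G_{uv}(\xi)\ne0$ exactly when there is a path from $u$ to $v$. This proves (1). It also shows that $G$ is block triangular with diagonal blocks $G[V,V]$, which proves (2), and that these blocks have nonzero off-diagonal entries.

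Now let $i,j,k,l\in V$ be distinct with $\det G[\{i,j\},\{k,l\}]=0$. Since $\xi$ is general, this minor of $G_A(x)$ vanishes identically. For all $u,v\in[n]$ define
\[
F_{uv}:=G_{uv}(x)-\frac{G_{uk}(x)G_{iv}(x)}{G_{ik}(x)}.
\]
Then $F_{jl}=0$, and row $i$ and column $k$ of $F$ are zero. From $\partial G_{uv}/\partial x_w=-G_{uw}G_{wv}$ and the quotient rule we get
\[
\partial F_{uv}/\partial x_w=-F_{uw}F_{wv}.
\]
Let $S=\{i,j\}\cup\{u\in V\mid F_{ju}\ne0\}$, so $k,l\notin S$. We claim that $F_{uv}=0$ for $u\in S$ and $v\in V\setminus S$. This is clear if $u\in\{i,j\}$. Otherwise $F_{ju}\ne0$, and differentiating $F_{jv}=0$ with respect to $x_u$ gives $F_{ju}F_{uv}=0$. Evaluating at $\xi$, we find $\rank G[S,V\setminus S]=1$.
\end{proof}

\section{Weights with unique heaviest paths}\label{sec:paths}
In this section graphs are directed and have no multiple edges. Given weights on the vertices, the \emph{weight} of a path is the sum of the weights of its interior vertices.

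\begin{theorem}\label{thm:paths}
For $N\ge3$ one can compute in time $N^{O(1)}$ a list $\W_N$ of functions $w\colon[N]\to\{1,\dots,N^{O(1)}\}$ with the following property. For every acyclic graph on $[N]$, at least half of the $w\in\W_N$ are such that any two vertices joined by a path are joined by a unique heaviest path.
\end{theorem}

Hoza's method \cite{Hoz}, which we know through the account in \cite{PV}, scales the weight of a vertex geometrically with its level. The same random digits are used on all levels, and lower levels are treated as a small error. We follow this plan. In \cite{PV} the levels are read from the input. Our graph is hidden, so we choose them at random as well. Within one level we use the block-doubling argument familiar from \cite{vMP}. Theorem~\ref{thm:paths} is only a tool here and we claim no priority for it. We prove it in the exact form that we need.

\subsection{The weights}
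Set
\[
r=\max\{8,\lceil\sqrt{\log_2N}\,\rceil\},\qquad k=2^r,\qquad m=16r,\qquad K=2^mk^3=k^{19}.
\]
Let $q$ be a prime with $K^8\le q\le2K^8$, and put $\omega=q^2$. Note that $k\ge256$ and $k^r\ge N$.

For $v\in[N]$ let $p_v$ be the polynomial over $\FF_q$ whose coefficients are the base-$k$ digits of $v-1$. These polynomials are distinct and have degree less than $r$. Let $\iota$ be the permutation of $\FF_q$ with $\iota(0)=0$ and $\iota(a)=1/a$ for $a\neq0$. A \emph{random hash} is the function
\[
h(v)=\alpha\cdot\iota(\nu-p_v(\mu))+\beta,
\]
where $(\alpha,\beta,\mu,\nu)$ is uniform in $\FF_q^4$. We regard its values as integers in $\{0,\dots,q-1\}$ and write $h(Q)=\sum_{v\in Q}h(v)\in\ZZ$.

\begin{lemma}\label{lem:hash}
Let $h$ be a random hash and $H=\{v\mid h(v)<q/k\}$.
\begin{enumerate}
\item Each vertex lies in $H$ with probability at most $2/k$.
\item If $|U|\ge k^3$, then $|U\cap H|<|U|/(2k)$ with probability at most $1/k$.
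\item If $Q\ne Q'$ and $|Q\cup Q'|\le K$, then $h(Q)-h(Q')$ takes any given value with probability at most $2rK/q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $h(v)$ is uniform, so $v\in H$ with probability $p=\lceil q/k\rceil/q\in[1/k,2/k]$. This is (1).

For $u\ne v$ we have $p_u(\mu)=p_v(\mu)$ with probability at most $r/q$. For every other $\mu$, the values $h(u)$ and $h(v)$ are independent. So $|U\cap H|$ has mean $p|U|$ and variance at most $p|U|+p|U|^2r/q$. By Chebyshev's inequality the probability in (2) is at most $4k/|U|+4kr/q\le1/k$.

For (3), fix $u$ in the symmetric difference $Q\triangle Q'$. Except with probability $rK/q$, we have $p_u(\mu)\ne p_v(\mu)$ for all other $v\in Q\triangle Q'$. In that case
\[
\sum_{v\in Q\setminus Q'}\frac1{\nu-p_v(\mu)}-\sum_{v\in Q'\setminus Q}\frac1{\nu-p_v(\mu)}
\]
is a nonzero rational function of $\nu$, with at most $2K$ zeros and poles in total. If $\nu$ avoids them, the coefficient of $\alpha$ in $h(Q)-h(Q')$ is nonzero modulo $q$, so this difference is uniform modulo $q$. The probability is thus at most $(rK+2K+1)/q\le2rK/q$.
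\end{proof}

Choose independent random hashes $h_1,\dots,h_m$ and $b_1,\dots,b_{2m}$, and let $H_j=\{v\mid h_j(v)<q/k\}$. Define the \emph{level} and the weight of a vertex by
\begin{equation}\label{eq:weights}
\lambda(v)=\#\{j\mid v\in H_j\},\qquad
w(v)=\omega^{\lambda(v)}\Bigl(1+\sum_{j=1}^{2m}b_j(v)\,\omega^{-j}\Bigr).
\end{equation}
The list $\W_N$ consists of the integer functions $\omega^{2m}w$, one for each choice of the hashes. It has $q^{12m}$ members, and their values are at most $2q^{6m}$. Both numbers are $2^{O(r^2)}=N^{O(1)}$.

\subsection{Few vertices have high level}
For a nonempty set $S$ write $\lambda_S=\max_{v\in S}\lambda(v)$.

\begin{lemma}\label{lem:levels}
Let $S\subseteq[N]$ be nonempty. With probability at least $1-(N+1)N^{-4}$,
\begin{equation}\label{eq:levels}
\#\{v\in S\mid\lambda(v)=\lambda_S-a\}\le K(2k)^a\qquad\text{for all }a\ge0.
\end{equation}
\end{lemma}
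\begin{proof}
For $J\subseteq[m]$ let $S_J=S\cap\bigcap_{j\in J}H_j$, and run the following process. Start with $U=S_J$, and go through the indices $j\notin J$ in increasing order for as long as $|U|\ge k^3$. If $|U\cap H_j|\ge|U|/(2k)$, call $j$ a success and replace $U$ by $U\cap H_j$. Otherwise call $j$ a failure and keep $U$.

The current set $U$ is independent of $h_j$. By Lemma~\ref{lem:hash}(2), each index therefore fails with conditional probability at most $1/k$. So the probability that some $J$ has at least $m/2$ failures is at most
\[
2^m\cdot2^mk^{-m/2}=(16/k)^{m/2}\le k^{-m/4}\le N^{-4}.
\]
By Lemma~\ref{lem:hash}(1), the probability that some vertex has level at least $m/2$ is at most $N2^m(2/k)^{m/2}\le N\cdot N^{-4}$. Suppose neither event occurs.

Let $S_J\ne\emptyset$. Then the final set $U$ is nonempty. If it had at least $k^3$ elements, all indices would have been tried, and its elements would have level greater than $m/2$. So $|U|<k^3$. Since $U$ is a nonempty subset of $S$, there were at most $\lambda_S-|J|$ successes. Hence $|S_J|\le k^3(2k)^{\lambda_S-|J|}$. Finally, a vertex of $S$ of level $\lambda_S-a$ lies in one of the at most $2^m$ sets $S_J$ with $|J|=\lambda_S-a$.
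\end{proof}

\subsection{Heaviest paths agree on the top level}

\begin{lemma}\label{lem:trace}
Let $u,u'$ be vertices of an acyclic graph, and suppose the set $S$ of interior vertices of paths from $u$ to $u'$ is nonempty. Fix levels satisfying \eqref{eq:levels}, and let $T=\{v\in S\mid\lambda(v)=\lambda_S\}$. With probability at least $1-N^{-9}$ over $b_1,\dots,b_{2m}$, all heaviest paths from $u$ to $u'$ meet $T$ in the same nonempty set.
\end{lemma}
\begin{proof}
Put $\ell=\lambda_S$. By \eqref{eq:levels},
\begin{equation}\label{eq:small}
|T|\le K,\qquad\sum_{v\in S\setminus T}\omega^{\lambda(v)}\le K\omega^\ell\sum_{a\ge1}(2k/\omega)^a\le4kK\omega^{\ell-1}.
\end{equation}
A path from $u$ to $u'$ that avoids $T$ has weight at most $8kK\omega^{\ell-1}<\omega^\ell$. A path through a vertex of $T$ has weight at least $\omega^\ell$. So every heaviest path meets $T$.

Let $T^+=T\cup\{u,u'\}$. Since the graph is acyclic, a path between two vertices of $T^+$ extends to a path from $u$ to $u'$, so its interior lies in $S$. Its \emph{trace} is the set of its interior vertices that lie in $T$.

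\smallskip
\emph{Separating two traces.} Fix $x,y\in T^+$ and $b_1,\dots,b_{j-1}$. If $Q$ is the trace of some path from $x$ to $y$, let $\val(Q)$ be the largest weight of such a path with trace $Q$. Let $\val_0(Q)$ be the same quantity with $b_j,\dots,b_{2m}$ replaced by zero, and set
\[
\kappa(Q)=\omega^{j-\ell}\val_0(Q)+b_j(Q).
\]
The hash $b_j$ contributes exactly $\omega^{\ell-j}b_j(Q)$ through the vertices of $Q$. Later hashes contribute at most $q\omega^{\ell-j-1}$ at each vertex of $Q$. At a vertex $v\in S\setminus T$, the hashes $b_j,\dots,b_{2m}$ contribute at most $q\omega^{\lambda(v)-j}$. By \eqref{eq:small}, the last two kinds of contribution add up to at most $\omega^{\ell-j}(1+4k)K/q<\omega^{\ell-j}$. Therefore
\[
\kappa(Q)\le\omega^{j-\ell}\val(Q)<\kappa(Q)+1
\]
for every choice of $b_{j+1},\dots,b_{2m}$.

Say that $b_j$ \emph{separates} traces $Q\ne Q'$ if $|\kappa(Q)-\kappa(Q')|\ge1$. Then $\val(Q)\ne\val(Q')$, and their order does not depend on later hashes. Separation fails for at most two values of the integer $b_j(Q)-b_j(Q')$. By Lemma~\ref{lem:hash}(3), it fails with probability at most $4rK/q$.

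\smallskip
\emph{Doubling.} List $T^+$ in a topological order of the graph. Cut the list into consecutive \emph{$\rho$-blocks} of length $2^\rho$, the last of which may be shorter. Say that $(b_1,\dots,b_j)$ \emph{settles} $\rho$ if the following holds for all $x,y$ in a common $\rho$-block with a path from $x$ to $y$: there is a set $Q_{xy}$ such that, for every choice of the later hashes, all heaviest paths from $x$ to $y$ have trace $Q_{xy}$. The empty sequence settles $0$, with $Q_{xx}=\emptyset$. If a sequence settles $\rho$, so do its extensions.

Suppose $(b_1,\dots,b_{j-1})$ settles $\rho$. Let $x$ and $y$ lie in the first and second halves of a $(\rho+1)$-block. Consider a heaviest path from $x$ to $y$, for any choice of $b_j,\dots,b_{2m}$. Let $x'$ be its last vertex in the first half, and $y'$ its first vertex in the second half. The subpaths from $x$ to $x'$ and from $y'$ to $y$ are heaviest, so the trace is
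\[
\bigl(Q_{xx'}\cup\{x',y'\}\cup Q_{y'y}\bigr)\setminus\{x,y\}.
\]
Thus for each pair $(x,y)$ there are at most $(K+2)^2$ candidate traces, and they are determined before $b_j$ is chosen. If $b_j$ separates every two of them, the candidate with the largest $\kappa$ is the trace of all heaviest paths. So $(b_1,\dots,b_j)$ fails to settle $\rho+1$ with probability at most
\[
(K+2)^6\cdot4rK/q\le8r/K\le1/k.
\]

For $\rho=19r+1$ the whole list is one block. If this $\rho$ is not settled after $2m=32r$ rounds, then at least $13r$ rounds have failed. That has probability at most $2^{32r}k^{-13r}\le k^{-9r}\le N^{-9}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Apply Lemmas~\ref{lem:levels} and~\ref{lem:trace} to every pair $(u,u')$ with $S\ne\emptyset$. The sets $S$ depend only on the graph. The total probability of failure is at most $(N+1)N^{-2}+N^{-7}<1/2$.

Suppose there is no failure, but two distinct heaviest paths have the same endpoints. Choose two such paths with the fewest vertices in total. They have no interior vertex in common, since cutting both at such a vertex would give a smaller example. At least one of them has an interior vertex, so $S\ne\emptyset$. By Lemma~\ref{lem:trace} they share a vertex of $T$, a contradiction.
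\end{proof}

\section{Matrices with a prescribed weighted symmetrization}\label{sec:matrices}
\subsection{Raising the rank}
Let $a_1,\dots,a_L\in\ZZ[\eta]^n$ be the list consisting of the vectors $(\eta^{w(1)},\dots,\eta^{w(n)})$ for $w\in\W_{n+2}$, together with the standard basis vectors $e_1,\dots,e_n$. We join them by interpolation, in the manner of \cite{SV}:
\[
\gamma(s,\zeta,\eta,z):=z\sum_{i=1}^L\Bigl(\prod_{j\ne i}(s-\zeta^j)\Bigr)a_i(\eta).
\]
Then
\begin{equation}\label{eq:select}
\gamma(\zeta^i,\zeta,\eta,z)=z\,c_i(\zeta)\,a_i(\eta),\qquad c_i(\zeta)=\prod_{j\ne i}(\zeta^i-\zeta^j),
\end{equation}
and $c_i$ is a nonzero polynomial over every field. Let $\Gamma_c$ be the sum of $c$ copies of $\gamma$ in disjoint sets of variables. It is a vector of polynomials in $4c$ variables. Let $\delta=n^{O(1)}$ bound the degree of $\gamma$ in each variable.

\begin{lemma}\label{lem:transfer}
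Let $E$ be a field, $p,p'\in E^n$ and $G\in E^{n\times n}$. If
\[
R(x)=p^{\mathsf T}X(I+GX)^{-1}p'
\]
is nonzero, then $R(\gamma)\ne0$.
\end{lemma}
\begin{proof}
Add a source and a sink to the graph of $G$. Join the source to $v$ if $p_v\ne0$, and join $v$ to the sink if $p'_v\ne0$. The part of degree $d$ of the power series $R$ is
\[
R_d(x)=(-1)^{d-1}\sum_{v_1,\dots,v_d}p_{v_1}G_{v_1v_2}\cdots G_{v_{d-1}v_d}\,p'_{v_d}\;x_{v_1}\cdots x_{v_d}.
\]
Since $R\ne0$, there is a path from the source to the sink. Let $d$ be the least number of interior vertices of such a path. Then the nonzero terms of $R_d$ correspond exactly to the shortest paths.

The edges of the shortest paths form an acyclic graph, and every path in it from the source to the sink is shortest. By Theorem~\ref{thm:paths}, some $w\in\W_{n+2}$ makes one of these paths strictly heaviest. For the corresponding vector $a_i$, the term of top degree in $R_d(a_i(\eta))$ cannot cancel. By \eqref{eq:select}, the coefficient of $z^d$ in the power series $R(\gamma)$ specializes at $s=\zeta^i$ to $c_i(\zeta)^dR_d(a_i(\eta))\ne0$.
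\end{proof}

We now raise the rank of a matrix one unit at a time. This is the augmenting path method for rank-one completion (compare \cite{IKS}), carried out without looking at the matrix.

\begin{prop}\label{prop:rank}
Let $M(x)=M_0+\sum_{v=1}^nx_vM_v$ be a square matrix over a field $E$, with $\rank M_v\le1$ for $v\ge1$ and $\det M(x)\ne0$. If $M_0$ has corank at most $c$, then $\det M(\Gamma_c)\ne0$.
\end{prop}
\begin{proof}
It suffices to show that $\rank M(\gamma)>\rank M_0$ when $M_0$ is singular. For then we can apply the same statement to $M(\gamma+x)$ over the field $E(s,\zeta,\eta,z)$, and continue.

Let $\rho=\rank M_0$, and choose an invertible $\rho\times\rho$ submatrix of $M_0$. The Schur complement of the corresponding block of $M(x)$ is nonzero. So some submatrix $M'(x)$ of order $\rho+1$ that contains this block has nonzero determinant. After constant row and column operations we may write
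\[
M'(x)=\begin{pmatrix}I_\rho&0\\0&0\end{pmatrix}+\begin{pmatrix}U\\p^{\mathsf T}\end{pmatrix}X\begin{pmatrix}V&p'\end{pmatrix},
\]
because each $M_v$ has rank at most one. Taking a Schur complement again,
\begin{align*}
\frac{\det M'(x)}{\det(I+UXV)}&=p^{\mathsf T}Xp'-p^{\mathsf T}XV(I+UXV)^{-1}UXp'\\
&=p^{\mathsf T}X(I+VUX)^{-1}p'.
\end{align*}
By Lemma~\ref{lem:transfer} the right side remains nonzero at $x=\gamma$. So does $\det(I+UXV)$, which equals $1$ at $z=0$. Hence $\det M'(\gamma)\ne0$.
\end{proof}

\begin{cor}\label{cor:general}
Let $\Lambda\subseteq\FF$ with $|\Lambda|>4n^5\delta$. For any $A,B\in\FF^{n\times n}$ there is $\tau\in\Lambda^8$ such that $\Gamma_2(\tau)$ is general for both $A$ and $B$.
\end{cor}
\begin{proof}
Let $R,S\subseteq[n]$ with $|R|=|S|=c\le2$. Then
\[
\det\begin{pmatrix}I+XA&I[[n],S]\\A[R,[n]]&0\end{pmatrix}=(-1)^cf_A(x)\det G_A(x)[R,S].
\]
In the matrix on the left, $x_v$ occurs only in row $v$, and the corank at $x=0$ is at most $c$. By Proposition~\ref{prop:rank}, each of these determinants that is nonzero remains nonzero at $x=\Gamma_2$. The case $c=0$ is $f_A$ itself.

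For $A$ and $B$ together there are at most $4n^4$ such determinants, each of degree at most $n$. So the product of the nonzero ones, taken at $\Gamma_2$, is a nonzero polynomial of degree at most $4n^5\delta$ in each of $8$ variables. It does not vanish on all of $\Lambda^8$.
\end{proof}

\subsection{Recovering the principal minors}
Put $\Delta=n\delta+1$, and number the variables of $\Gamma_6$ from $0$ to $23$.

\begin{definition}
The vector $(g_1(t),\dots,g_n(t))$ is obtained from $\Gamma_6$ by substituting $t^{\Delta^j}$ for variable number $j$.
\end{definition}

These polynomials have integer coefficients and can be computed in time $n^{O(1)}$. The polynomial $f_A(\Gamma_6)$ has degree less than $\Delta$ in each variable, so the substitution sends its monomials to distinct powers of $t$. Thus $\deg P_A<\Delta^{24}$, and the coefficients of $P_A$ are exactly those of $f_A(\Gamma_6)$.

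\begin{lemma}\label{lem:read}
Suppose we are given more than $L^2$ elements of $\FF$. Let $\tau\in\FF^8$ and $\xi=\Gamma_2(\tau)$. From $P_A$ and $\tau$ one can compute $f_A(\xi)$ in $n^{O(1)}$ steps. If it is nonzero, one can also compute the principal minors of $G_A(\xi)$ of order at most $4$.
\end{lemma}
\begin{proof}
At most $L^2$ elements of $\FF$ are zero or roots of unity of order less than $L$. So we can find $\zeta\in\FF$ with all $c_i(\zeta)\ne0$. By \eqref{eq:select}, the vectors $0,e_1,\dots,e_n$ are values of $\gamma$ at known points. Hence $\xi+\sum_{v\in T}e_v$ is a value of $\Gamma_6$ at a known point whenever $|T|\le4$, and we can evaluate $f_A$ there. By \eqref{eq:shift} and inclusion--exclusion,
\[
f_A(\xi)\,D_S(G_A(\xi))=\sum_{T\subseteq S}(-1)^{|S\setminus T|}f_A\Bigl(\xi+\sum_{v\in T}e_v\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:determine}]
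Equal principal minors clearly give $P_A=P_B$. Conversely, suppose $P_A=P_B$. We may enlarge $\FF$ and assume that it is infinite. By Corollary~\ref{cor:general}, some $\xi=\Gamma_2(\tau)$ is general for both matrices. By Lemma~\ref{lem:read}, $f_A(\xi)=f_B(\xi)$, and $G=G_A(\xi)$ and $G'=G_B(\xi)$ have the same principal minors of order at most $4$.

By Proposition~\ref{prop:general}(1), $A$ and $B$ have the same components. For each component $V$, Proposition~\ref{prop:general}(3) and Theorem~\ref{thm:ACG}(1) give $f_{G[V,V]}=f_{G'[V,V]}$. So $f_G=f_{G'}$ by Proposition~\ref{prop:general}(2). Now \eqref{eq:shift} gives $f_A(\xi+y)=f_B(\xi+y)$ as polynomials in $y$, that is, $f_A=f_B$.
\end{proof}

\subsection{Recovering a matrix}
We cannot tell which of our points are general for $A$. We therefore try all of them, and Theorem~\ref{thm:determine} lets us recognize a correct answer.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
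(1) Reject $P$ if $\deg P\ge\Delta^{24}$. Otherwise fix $\Lambda\subseteq\FF$ of size $4n^5\delta+1$. For each $\tau\in\Lambda^8$, put $\xi=\Gamma_2(\tau)$ and make the following trial.
\begin{enumerate}
\item[(a)] Apply the formulas of Lemma~\ref{lem:read} to $P$. This gives proposed principal minors of order at most $4$.
\item[(b)] Split $[n]$ into the connected components of the undirected graph whose edges are the pairs with nonzero proposed cycle-sum $C_{\{u,v\}}$.
\item[(c)] Run the algorithm of Theorem~\ref{thm:ACG}(2) on each part. Place its outputs on the corresponding diagonal blocks of a matrix $G'$, with zeros elsewhere.
\item[(d)] Compute $B=G_{G'}(-\xi)$. Test whether $P_B=P$ by evaluating both at $\Delta^{24}$ points. If so, return $B$.
\end{enumerate}
Abandon a trial if it divides by zero, or if the algorithm in (c) fails or exceeds its time bound. If no trial returns a matrix, report that none exists. The total number of steps is $n^{O(1)}$, and any matrix returned satisfies $P_B=P$.

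Suppose $P=P_A$. By Corollary~\ref{cor:general}, some trial uses a point $\xi$ that is general for $A$. In that trial, Proposition~\ref{prop:general} and Theorem~\ref{thm:ACG}(2) give
\[
f_{G'}(y)=f_{G_A(\xi)}(y)=f_A(\xi+y)/f_A(\xi).
\]
In particular $f_{G'}(-\xi)=1/f_A(\xi)\ne0$, so $B$ is defined. By \eqref{eq:shift},
\[
f_B(x)=f_{G'}(x-\xi)/f_{G'}(-\xi)=f_A(x),
\]
so this trial succeeds.

(2) No $g_v$ is zero in $\FF[t]$, by Theorem~\ref{thm:determine} applied to $e_ve_v^{\mathsf T}$ and the zero matrix. Choose $\Delta^{24}$ values of $t$ at which no $g_v$ vanishes. At these values
\[
P_A(t)=g_1(t)\cdots g_n(t)\,\det\bigl(A+\diag(1/g_1(t),\dots,1/g_n(t))\bigr),
\]
so we can interpolate $P_A$ from the black box. Part (1) gives $B$ with $P_B=P_A$. By Theorem~\ref{thm:determine} it has the same principal minors as $A$.

(3) Compute $P=\sum_Sp_S\prod_{v\in S}g_v$ and apply (1). If a matrix is returned, compare its principal minors with the $p_S$. By Theorem~\ref{thm:determine}, this succeeds whenever some matrix has principal minors $p_S$.

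(4) Let $\xi_0$ be the given point. By Proposition~\ref{prop:rank}, $f(\xi_0+\Gamma_c)\ne0$. Since $\deg f\le n$, this polynomial has degree less than $\Delta$ in each variable. Searching a grid of $\Delta^{4c}$ points, we find $\xi$ with $f(\xi)\ne0$. Write $\sum_vx_vM_v=UXV$. Then
\[
f(\xi+x)=f(\xi)\,f_A(x),\qquad\text{where }A=VM(\xi)^{-1}U.
\]
So we can interpolate $P_A$. By (1) and Theorem~\ref{thm:determine} we find $B$ with $f_B=f_A$, and
\[
f(x)=f(\xi)\det\bigl(I+\diag(x-\xi)B\bigr).
\]
Multiplying one row by $f(\xi)$ gives the required representation.
\end{proof}

\subsection{The variety of principal minors}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
Injectivity is Theorem~\ref{thm:determine}. Grade the coordinate ring $\CC[Z_n]$ by $\deg D_S=|S|$. The vector $\Gamma_6$ is homogeneous of degree one in its six variables $z$. So each coefficient of $P_A$ is a linear combination of principal minors of a single size, and is therefore homogeneous.

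By injectivity, the coefficients of positive degree have only one common zero on $Z_n$, namely the vector of minors of the zero matrix. By the Nullstellensatz they generate an ideal of finite codimension in $\CC[Z_n]$. By the graded Nakayama lemma, $\CC[Z_n]$ is a finite module over the subring that they generate. Thus $\pi|_{Z_n}$ is finite, and in particular closed. Being injective, it is a homeomorphism onto its image, and it is birational because the characteristic is zero.
\end{proof}

We close with the smallest fiber. A matrix whose nonempty principal minors all vanish is conjugate, by a permutation, to a strictly upper triangular matrix \cite[Thm.~1.1(3)]{HO}. One matrix over $\FF(t)$ now detects this.

\begin{cor}
A matrix $A\in\FF^{n\times n}$ is conjugate by a permutation to a strictly upper triangular matrix if and only if $\diag(g_1(t),\dots,g_n(t))\,A$ is nilpotent.
\end{cor}
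\begin{proof}
Necessity is clear. If the product is nilpotent then $P_A=1$, so all nonempty principal minors of $A$ vanish by Theorem~\ref{thm:determine}. In particular the diagonal is zero. The vertex set of a shortest cycle in the graph of $A$ would have a nonzero principal minor, so the graph is acyclic.
\end{proof}

\end{document}
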